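\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\icname}{\textsc{Interval Completion}\xspace}
\newcommand{\Sfam}{\mathcal{S}}

\title{A short proof that \textsc{Interval Completion}\\ is solvable in subexponential parameterized time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \icname problem asks whether adding at most $k$ edges can turn a given $n$-vertex graph into an interval graph. Bliznets, Fomin, Pilipczuk and Pilipczuk [SODA 2016; ACM Trans.\ Algorithms 2018] showed that it can be solved in time $k^{\Oh(\sqrt{k})}n^{\Oh(1)}$. We give a short and self-contained proof of their theorem. The main new observation is that if an optimal interval model is cut recursively at a smallest separator, then every resulting piece is determined by its two bounding separators and at most two vertices. Hence a minimum completion can be computed in time polynomial in $n$ and in the number of candidate separators. We list the candidates directly, without reduction rules or recursive branching.
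\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \icname consists of an $n$-vertex graph $G$ and an integer $k$. The question is whether $G$ has a supergraph with at most $k$ additional edges that is the intersection graph of a family of intervals. The problem is NP-complete~\cite{GJ}, and it is equivalent to minimizing the profile of a sparse symmetric matrix. Kaplan, Shamir and Tarjan~\cite{KST} asked whether it is fixed-parameter tractable. Villanger, Heggernes, Paul and Telle~\cite{VHPT} proved that it is, and Cao~\cite{Cao} lowered the dependence on the parameter to $6^k$. After Fomin and Villanger~\cite{FV} had found a subexponential parameterized algorithm for \textsc{Chordal Completion}, Bliznets, Fomin, Pilipczuk and Pilipczuk~\cite{BFPP} obtained one for \icname.

The proof in~\cite{BFPP} is, to our knowledge, the only one so far. Its journal version has 62 pages, and two obstacles account for this length. First, a separator of the completed graph does not tell which of the remaining components lie to its left and which to its right. Second, the natural count of candidate separators is $n^{\Oh(\sqrt k)}$, and no polynomial kernel was available to replace $n$ by a polynomial in $k$. Sheng, Bai and Xiao~\cite{SBX} have recently found such a kernel. It does not by itself remove the second obstacle, because the parameter of the reduced instance is bounded only by $\Oh(k^{48})$, or by $\widetilde{\Oh}(k^{24})$ with randomization.

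\paragraph{Our results and techniques.}
We give a new proof of the main theorem of~\cite{BFPP}. No outside result is used in it.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm for \icname with running time $k^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$.
\end{theorem}

The algorithm lists candidate separators and then runs dynamic programming over them, a scheme that goes back to Bouchitt\'e and Todinca~\cite{BT} and underlies~\cite{BFPP,FV}.

The larger saving is in the dynamic programming. Bliznets et al.\ cut the interval model at endpoints of vertices that have few added edges. They must then guess the added edges at such a vertex, which is the most technical part of their paper, and guess how certain components are divided between its two sides. We always cut at a \emph{smallest} separator. An exchange argument shows that in each resulting piece at most two components are not identified by the bounding separators. This removes the guessing of added edges, the small-separation lemma, and the worlds and terraces of~\cite[Sections 6--8]{BFPP}. The resulting dynamic programming does not involve $k$ at all. The bound on the number of states drops from $k^{\Oh(\sqrt k)}n^{636}$ to $k^{\Oh(\sqrt k)}n^{14}$.

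For the listing, we work with separators instead of maximal cliques. From six vertices we define explicitly a set of $\Oh(k^3)$ vertices outside which the separator is known, and we finish by exhaustive search. This replaces the recursive branching of~\cite[Section 5]{BFPP} and its case analysis.

Several ingredients come from~\cite{BFPP}, and we reprove them in the form we need. These are the language of events and sections, the three lemmas of Section~\ref{sec:modules}, and the choice of the six vertices together with the idea of Lemma~\ref{lem:Z}. Lemma~\ref{lem:describe} is a variant of their description of a maximal clique. The operation in our exchange lemma, moving events into a smallest section, is used in their Section~7 to count components. Related exchange arguments are known for pathwidth~\cite{SV,Tamaki}, and cutting a sequence recursively at its minimum is the construction of a Cartesian tree~\cite{Vuillemin}.

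\paragraph{Organisation of the paper.}
Section~\ref{sec:prelims} fixes notation and Section~\ref{sec:overview} outlines the algorithm. Sections~\ref{sec:modules} and~\ref{sec:listing} list the candidate separators. Sections~\ref{sec:exchange} and~\ref{sec:dp} develop the dynamic programming, and can be read independently of the listing. Section~\ref{sec:conc} contains closing remarks.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Graph notation.}
Neighbors, and the open and closed neighborhoods $N(v)$ and $N[v]$, always refer to the input graph $G=(V,E)$. For $C\subseteq V$ we put $N(C)=\bigcup_{v\in C}N(v)\setminus C$. The set $C$ is a \emph{module} if every vertex of $C$ is adjacent to every vertex of $N(C)$. Connected components are identified with their vertex sets.

\paragraph{Interval models.}
Each vertex $v$ has two \emph{events}, its \emph{start} $\alpha_v$ and its \emph{end} $\omega_v$. A \emph{model} of $G$ is an ordering of the $2n$ events such that $\alpha_v<\omega_v$ for every $v$, and the intervals $[\alpha_u,\omega_u]$ and $[\alpha_v,\omega_v]$ intersect for every $uv\in E$. Here events are identified with their positions $1,\ldots,2n$. Two vertices \emph{meet} if their intervals intersect. Nonadjacent vertices are allowed to meet, so the intersection graph of a model is an interval supergraph of $G$. Every interval supergraph of $G$ on $V$ arises in this way. By the edges of a model we mean the edges of its intersection graph. The mirror image of a model has the same edges, which justifies our appeals to symmetry.

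The \emph{gaps} are the points $\frac12,\frac32,\ldots,2n+\frac12$. The \emph{section} at a gap $p$ is
\[
\Omega(p)=\{v\in V:\alpha_v<p<\omega_v\}.
\]
A gap is a \emph{valley} if it is the first gap, the last gap, or has an end just before it and a start just after it. The events between two consecutive valleys form a \emph{hill}. Thus a hill is a nonempty run of starts followed by a nonempty run of ends. The sections at valleys are the separators mentioned in the introduction.

If $G[C]$ is connected, then the union of the intervals of the vertices of $C$ is an interval, which we call the \emph{span} of $C$.

\paragraph{Interval completion.}
The edges of a model that are not in $E$ are its \emph{fill edges}. A model is \emph{minimum} if it has as few edges as possible. So $(G,k)$ is a YES-instance exactly when minimum models have at most $k$ fill edges. A vertex is \emph{touched} if it is incident with a fill edge, and a set is touched if it contains a touched vertex. An untouched vertex $v$ meets exactly the vertices of $N[v]$.

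\begin{lemma}\label{lem:hill}
Every minimum model has the following properties.
\begin{enumerate}
\item[(a)] If $\alpha_z$ and $\omega_u$ lie in the same hill, then $z\in N[u]$.
\item[(b)] If $p$ is a valley, then every $u\in\Omega(p)$ has a neighbor that starts after $p$ and a neighbor that ends before $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Permuting the starts of a hill, or its ends, does not change the edges of the model. So we may assume that $\alpha_z$ is just before $\omega_u$. If $z\notin N[u]$, then swapping these two events deletes the fill edge $uz$ and changes no other edge, a contradiction.

(b) The hill containing $\omega_u$ lies after $p$ and contains a start $\alpha_z$. Then $z\ne u$, so $z$ is a neighbor of $u$ by (a). The other neighbor is found symmetrically.
\end{proof}

\section{Overview of the algorithm}\label{sec:overview}

The first phase lists candidates for the section $\Omega$ at a valley (Theorem~\ref{thm:listing}). The two vertices whose events surround the valley have a common neighborhood $K\subseteq\Omega$, and all of $\Omega\setminus K$ is touched. The nearest untouched vertices on the two sides confine $\Omega\setminus K$ to a small set $Z$ and to small components of $G-(K\cup Z)$. Only $\Oh(k^2)$ of these components matter. Within the $\Oh(k^3)$ vertices found in this way, $\Omega$ is described by $\Oh(\sqrt k)$ vertices and neighborhoods.

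The second phase assembles a minimum model from the candidates (Theorem~\ref{thm:dp}). Its subproblems are the parts of a model that lie between two valleys and in which all intermediate valleys have larger sections. Let $X$ and $Y$ be the two bounding sections. A component of $G-(X\cup Y)$ has to lie inside such a part unless its neighborhood is contained in $X$ or in $Y$. A component that lies inside and has its neighborhood in $X$ could profitably be moved towards $X$, unless it extends all the way to $Y$, and only one component can do so. Hence $X$ and $Y$ determine the subproblem up to $\Oh(n^2)$ choices.

\section{Modules and neighborhood classes}\label{sec:modules}

Throughout this section we fix a minimum model of $G$ and assume that it has at most $k$ fill edges, where $k\ge1$. In particular, at most $2k$ vertices are touched. The arguments here are adapted from~\cite[Section 4]{BFPP}.

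A \emph{trace} on a set $W\subseteq V$ is a set of the form $N(v)\cap W$ with $v\in V$.

\begin{lemma}\label{lem:traces}
There are at most $(2|W|+1)^2+|W|+2k$ traces on $W$.
\end{lemma}
\begin{proof}
The events of $W$ cut the line into $2|W|+1$ parts. The trace of an untouched vertex $v\notin W$ is determined by the parts that contain $\alpha_v$ and $\omega_v$. There are at most $|W|+2k$ other vertices.
\end{proof}

Let $A\subseteq V$. A component $C$ of $G-A$ is \emph{frequent} if it is a module and at least $2k+2$ components of $G-A$ have neighborhood $N(C)$. Otherwise it is \emph{rare}. This depends only on $G$, $A$ and $k$, and not on the model. Note that distinct untouched components of $G-A$ have disjoint spans.

\begin{lemma}\label{lem:frequent}
If $C$ is a frequent component of $G-A$, then no fill edge has exactly one endpoint in $C$.
\end{lemma}
\begin{proof}
There are two untouched components $C_1,C_2$ with neighborhood $N(C)$, say with $C_1$ to the left of $C_2$. Let $q$ be the gap just after the last event of $C_1$. Every vertex of $\Omega(q)$ lies outside $C_1$ and meets a vertex of $C_1$, so it is in $N(C_1)=N(C)$. Conversely, every vertex of $N(C)$ has neighbors in both $C_1$ and $C_2$, so it is in $\Omega(q)$. Hence $\Omega(q)=N(C)$.

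Move all events of $C$ into the gap $q$, keeping their order. Outside $C$, each vertex of $C$ now meets exactly the vertices of $N(C)$. As $C$ is a module, the result is a model of $G$. It has lost the fill edges with exactly one endpoint in $C$ and has gained none. Since the original model is minimum, there were no such fill edges.
\end{proof}

\begin{lemma}\label{lem:rare}
Let $A=K\cup Z$, where $|Z|\le2k$. Then at most $37k^2$ rare components $C$ of $G-A$ satisfy $|K\setminus N(C)|\le k$.
\end{lemma}
\begin{proof}
Mark all events of $Z$, the last $k+1$ starts of $K$, and the first $k+1$ ends of $K$ (all events of $K$ if $|K|\le k$). There are at most $6k+2$ marked events, and they cut the line into at most $6k+3$ \emph{cells}. At most $2k$ components are touched, and at most $6k+2$ untouched ones have a marked event in their span.

Let $C$ be any other component with $|K\setminus N(C)|\le k$. Its span lies in one cell. An unmarked start of $A$ is followed by $k+1$ marked starts of $K$. One of these belongs to a vertex of $N(C)$ and therefore precedes the span of $C$. So all unmarked starts of $A$ precede the span, and symmetrically all unmarked ends of $A$ follow it. Thus every event of $A$ lies before or after the span, and the cell determines which. As $C$ is untouched, it is a module and its neighborhood is determined by the cell.

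Each cell therefore holds at most $2k+1$ rare components of this kind. The total is at most $2k+(6k+2)+(6k+3)(2k+1)\le37k^2$.
\end{proof}

\section{Listing sections at valleys}\label{sec:listing}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:listing}
Given $G$ and $k\ge2$, a family $\Sfam$ of $k^{\Oh(\sqrt k)}n^6$ subsets of $V$ with $\emptyset\in\Sfam$ can be computed in time $k^{\Oh(\sqrt k)}n^{\Oh(1)}$, such that if $(G,k)$ is a YES-instance, then $\Sfam$ contains the section at every valley of every minimum model of $G$.
\end{theorem}

Fix a minimum model with at most $k$ fill edges and a valley $p$. We may assume that $p$ is neither the first nor the last gap, since the sections there are empty. Write
\[
\Omega=\Omega(p),\qquad L=\{v:\omega_v<p\},\qquad R=\{v:\alpha_v>p\}.
\]
These sets partition $V$, and a vertex with neighbors in both $L$ and $R$ belongs to $\Omega$.

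\subsection{Six important vertices}

Let $x$ be the vertex that ends just before $p$, and $y$ the vertex that starts just after $p$. Put $K=N(x)\cap N(y)$, so that $K\subseteq\Omega$. Every vertex of $\Omega$ meets both $x$ and $y$, and hence
\begin{equation}\label{eq:fill}
\text{for every $u\in\Omega\setminus K$, at least one of $ux$ and $uy$ is a fill edge.}
\end{equation}

Let $f_L$ be the untouched vertex of $L$ that ends last, and let $g_L$ be the untouched vertex of $L\cap N[f_L]$ that starts first. Symmetrically, let $f_R$ be the untouched vertex of $R$ that starts first, and let $g_R$ be the untouched vertex of $R\cap N[f_R]$ that ends last. Put $\lambda=\omega_{f_L}$, $\rho=\alpha_{f_R}$, and
\begin{align*}
Z_L&=\{z\in N(f_L)\setminus K: N(z)\not\subseteq N[f_L]\cup N[g_L]\},\\
Z_R&=\{z\in N(f_R)\setminus K: N(z)\not\subseteq N[f_R]\cup N[g_R]\}.
\end{align*}
If $L$ has no untouched vertex, then $f_L,g_L$ are absent and we put $\lambda=-\infty$ and $Z_L=\emptyset$. Likewise, if $R$ has none, we put $\rho=+\infty$ and $Z_R=\emptyset$. Finally, let $Z=Z_L\cup Z_R$ and $A=K\cup Z$.

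\begin{lemma}\label{lem:Z}
$|Z|\le2k$.
\end{lemma}
\begin{proof}
By symmetry it suffices to show that every vertex of $Z_L$ is touched. Let $z\in N(f_L)\setminus K$ be untouched. It is not in $\Omega$ by~\eqref{eq:fill}, and it has a neighbor in $L$, so $z\in L$. By the choice of $f_L$ and $g_L$, the interval of $z$ is contained in $[\alpha_{g_L},\omega_{f_L}]$, which is covered by the intervals of $g_L$ and $f_L$. So every neighbor of $z$ meets $f_L$ or $g_L$. Both are untouched, hence $N(z)\subseteq N[f_L]\cup N[g_L]$ and $z\notin Z_L$.
\end{proof}

\begin{lemma}\label{lem:small}
If a component $C$ of $G-A$ intersects $\Omega$, then $|C|\le2k$ and $|K\setminus N(C)|\le k$.
\end{lemma}
\begin{proof}
A vertex of $C\cap\Omega$ meets every vertex of $K$, so it has at most $k$ non-neighbors in $K$. This gives the second bound.

For the first, let $M=\{v\notin A:\lambda<\alpha_v<\omega_v<\rho\}$. The vertices of $M$ in $L$, in $R$ and in $\Omega$ are touched by the choice of $f_L$, by the choice of $f_R$ and by~\eqref{eq:fill}, respectively. Thus $|M|\le2k$, and it suffices to show that $C\subseteq M$.

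We claim that if $z\notin A$ has a neighbor $v$ that starts after $\lambda$, then $z$ also starts after $\lambda$. Otherwise $\alpha_z<\lambda<\alpha_v<\omega_z$. Then $z$ meets the untouched vertex $f_L$ and differs from it, so $z\in N(f_L)$. Moreover, $v$ meets neither $f_L$ nor $g_L$. Hence $z\in Z_L$, a contradiction. Symmetrically, if $z\notin A$ has a neighbor that ends before $\rho$, then $z$ ends before $\rho$.

By Lemma~\ref{lem:hill}(b), both statements apply to a vertex of $C\cap\Omega$, so this vertex is in $M$. Both also apply to every vertex outside $A$ that has a neighbor in $M$. Since $C$ is connected, $C\subseteq M$.
\end{proof}

\subsection{A small set of undecided vertices}

Let $W$ be the union of $Z$ and of all components $C$ of $G-A$ such that
\begin{itemize}
\item $|C|\le2k$ and $|K\setminus N(C)|\le k$, and
\item $C$ is rare, or contains $x$ or $y$.
\end{itemize}

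\begin{lemma}\label{lem:W}
$|W|\le80k^3$ and $\Omega\setminus K\subseteq W$.
\end{lemma}
\begin{proof}
Lemmas~\ref{lem:Z} and~\ref{lem:rare} give $|W|\le2k+2k(37k^2+2)\le80k^3$. Let $u\in\Omega\setminus K$. If $u\notin Z$, then $u$ lies in a component $C$ of $G-A$, which satisfies the first condition by Lemma~\ref{lem:small}. If $C$ contains neither $x$ nor $y$, then by~\eqref{eq:fill} some fill edge has exactly one endpoint in $C$, so $C$ is rare by Lemma~\ref{lem:frequent}.
\end{proof}

Put $s=\lceil\sqrt k\,\rceil$.

\begin{lemma}\label{lem:describe}
We have $\Omega=K\cup(U_L\cap U_R)\cup U_0$, where each of $U_L$ and $U_R$ is a union of at most $s$ traces on $W$, and $U_0$ is a set of at most $2s$ vertices of $W$.
\end{lemma}
\begin{proof}
Let $P_L$ consist of the $s$ vertices of $L$ that end last, or of all of $L$ if $|L|<s$. Let $U_L$ be the union of their traces on $W$. Suppose that $u\in\Omega$ has no neighbor in $P_L$. By Lemma~\ref{lem:hill}(b), it has one in $L\setminus P_L$. Then $|P_L|=s$, and the interval of $u$ contains the ends of all vertices of $P_L$, so $s$ fill edges join $u$ to $P_L$. As $\Omega\cap P_L=\emptyset$, there are at most $k/s\le s$ such vertices $u$.

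Define $P_R\subseteq R$ and $U_R$ symmetrically. Then $U_L\cap U_R\subseteq\Omega$. Let $U_0=\Omega\setminus(K\cup(U_L\cap U_R))$. By Lemma~\ref{lem:W} we have $U_0\subseteq W$, so each vertex of $U_0$ has no neighbor in $P_L$ or no neighbor in $P_R$. Hence $|U_0|\le2s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:listing}]
Start with $\Sfam=\{\emptyset\}$. Try all $\Oh(n^6)$ choices of $x,y,f_L,g_L,f_R,g_R$, allowing either of the last two pairs to be absent. For each choice compute $K$, $Z$, $W$ and the traces on $W$. Given the six vertices, the definitions of these sets do not refer to the model, so this takes polynomial time. Discard the choice if $|W|>80k^3$ or if the number of traces exceeds the bound of Lemma~\ref{lem:traces}. Otherwise there are $\Oh(k^6)$ traces, and we add to $\Sfam$ all $k^{\Oh(\sqrt k)}$ sets of the form given in Lemma~\ref{lem:describe}.

In a YES-instance, the choice that corresponds to a valley of a minimum model is not discarded, by Lemmas~\ref{lem:W} and~\ref{lem:traces}. By Lemma~\ref{lem:describe}, the section at that valley is added to $\Sfam$.
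\end{proof}

\section{Exchange lemma}\label{sec:exchange}

We shall compare sections by size, and we break ties by a standard perturbation that is used only in the analysis. Let $V=\{1,\ldots,n\}$. Give vertex $v$ the \emph{weight} $w(v)=1+2^{-v}/n^2$, and put $w(S)=\sum_{v\in S}w(v)$. The fractional part of $w(S)$ determines $S$, so different sets have different weights.

The weight of a model is the sum of $w(u)w(v)$ over its edges $uv$. A model of least weight is called \emph{lightest}. Each term of the sum lies in $[1,1+2/n^2)$, and there are fewer than $n^2/2$ terms. So the integer part of the weight is the number of edges, and every lightest model is minimum.

\begin{lemma}\label{lem:exchange}
In a lightest model, let $p$ be a gap, and let $C$ be a nonempty set of vertices that all start after $p$, with $N(C)\subseteq\Omega(p)$. If $e$ is the gap just after the last event of $C$, then $w(\Omega(e))\le w(\Omega(p))$.
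\end{lemma}
\begin{proof}
For a gap $t$ put $h(t)=w(\Omega(t)\setminus C)$. The sections at $p$ and $e$ are disjoint from $C$, so we have to show that $h(e)\le h(p)$. Suppose not, and let $t$ minimize $h$ among the gaps in $[p,e]$. Then $h(t)<h(e)$.

Move all events of $C$ that lie after $t$ into the gap $t$, keeping their order. This affects only pairs with exactly one vertex in $C$. For $v\in C$, let $D(v)$ and $D'(v)$ be the sets of vertices outside $C$ that meet $v$ before and after the move. With positions and sections taken in the original model,
\[
D'(v)=\begin{cases}
\{u\in D(v):\alpha_u<t\} & \text{if }\alpha_v<t,\\
\Omega(t)\setminus C & \text{if }\alpha_v>t.
\end{cases}
\]

The new ordering is a model of $G$. Indeed, let $u\notin C$ be a neighbor of $v\in C$. Then $u\in D(v)$, and $\alpha_u<p\le t$ because $u\in\Omega(p)$. This gives $u\in D'(v)$ in the first case. In the second case we also have $\omega_u>\alpha_v>t$, so $u\in\Omega(t)$.

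Next, $w(D'(v))\le w(D(v))$ for every $v\in C$. This is clear in the first case. In the second, the gap $r$ just after $\omega_v$ lies in $[p,e]$ and $\Omega(r)\setminus C\subseteq D(v)$, so $w(D'(v))=h(t)\le h(r)\le w(D(v))$.

The inequality is strict for the vertex $v\in C$ that ends last, for which $\Omega(e)\subseteq D(v)$. In the second case this is because $h(t)<h(e)$. In the first case, $h(t)<h(e)$ yields a vertex of $\Omega(e)\setminus\Omega(t)$. It starts after $t$, so it belongs to $D(v)\setminus D'(v)$.

The move thus decreases the weight of the model by $\sum_{v\in C}w(v)\bigl(w(D(v))-w(D'(v))\bigr)>0$, a contradiction.
\end{proof}

\section{Dynamic programming}\label{sec:dp}

We now show that a list of candidate sections is all that is needed.

\begin{theorem}\label{thm:dp}
Given a connected graph $G$ and a family $\Sfam$ of subsets of $V$ with $\emptyset\in\Sfam$, a model of $G$ can be computed in time $|\Sfam|^3n^{\Oh(1)}$ that is minimum whenever $\Sfam$ contains the section at every valley of every minimum model.
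\end{theorem}

For the analysis, fix a lightest model of $G$ and let $H$ be its intersection graph.

\subsection{Arches}

\begin{definition}
A pair of valleys $p<q$ is an \emph{arch} if the section at every valley strictly between them has greater weight than both $\Omega(p)$ and $\Omega(q)$. We write $B(p,q)=\{v:\alpha_v<q\text{ and }\omega_v>p\}$.
\end{definition}

For $X,Y\subseteq V$, call a component $C$ of $G-(X\cup Y)$ \emph{forced} if $N(C)\not\subseteq X$ and $N(C)\not\subseteq Y$.

\begin{lemma}\label{lem:arch}
Let $(p,q)$ be an arch, $X=\Omega(p)$ and $Y=\Omega(q)$. Then $B(p,q)$ is the union of $X\cup Y$ and of the following components of $G-(X\cup Y)$: all forced ones, at most one with neighborhood contained in $X$, and at most one with neighborhood contained in $Y$. If $X=Y$, then $B(p,q)$ contains at most one component.
\end{lemma}
\begin{proof}
The span of a component $C$ of $G-(X\cup Y)$ contains neither $p$ nor $q$. So $B(p,q)$ consists of $X\cup Y$ and the components that lie between $p$ and $q$. If $C$ lies before $p$, then each vertex of $N(C)$ starts before $p$, and it ends after $p$ because it belongs to $X\cup Y$. Hence $N(C)\subseteq X$. Symmetrically, if $C$ lies after $q$, then $N(C)\subseteq Y$. Therefore all forced components lie between $p$ and $q$.

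Fix a vertex $z$ that starts in the last hill before $q$. It starts after $p$, so $z\notin X$. We show that every component $C$ between $p$ and $q$ with $N(C)\subseteq X$ contains $z$. Let $\omega_u$ be the last event of $C$, let $e$ be the gap just after it, and let $r$ be the first valley with $r\ge e$. Then $p<r\le q$. Only ends occur between $e$ and $r$, so Lemma~\ref{lem:exchange} gives
\[
w(\Omega(r))\le w(\Omega(e))\le w(\Omega(p)).
\]
As $(p,q)$ is an arch, $r=q$. Thus $\alpha_z$ and $\omega_u$ lie in the same hill. By Lemma~\ref{lem:hill}(a) we have $z\in N[u]\subseteq C\cup X$, and so $z\in C$.

Hence at most one component between $p$ and $q$ has its neighborhood in $X$, and by symmetry the same holds for $Y$. If $X=Y$, then every component has its neighborhood in $X$.
\end{proof}

\subsection{States and computation}

\begin{definition}
A \emph{state} is a triple $(X,B,Y)$ where $X,Y\in\Sfam$ and $B$ is the union of $X\cup Y$, all forced components of $G-(X\cup Y)$, and at most two further components.
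\end{definition}

\begin{definition}
A \emph{split} of a state $(X,B,Y)$ is a sequence $\mathbf S_1,\ldots,\mathbf S_m$ of $m\ge2$ states of the form
\[
(X,B_1,S),\ (S,B_2,S),\ \ldots,\ (S,B_{m-1},S),\ (S,B_m,Y)
\]
with $B_1\cup\dots\cup B_m=B$, such that
\begin{enumerate}
\item the sets $B_i\setminus S$ are nonempty and pairwise disjoint, and no edge of $G$ joins two of them;
\item for $1<i<m$, the set $B_i\setminus S$ is a component of $G-S$.
\end{enumerate}
\end{definition}

Define $T(X,B,Y)$ as the minimum of $\binom{|B|}{2}$ and of the values
\begin{equation}\label{eq:rec}
\sum_{i=1}^m T(\mathbf S_i)-(m-1)\binom{|S|}{2}
\end{equation}
over all splits of $(X,B,Y)$. In a split $|B_i|<|B|$ for all $i$, so $T$ can be computed in order of increasing $|B|$. There are $\Oh(|\Sfam|^2n^2)$ states. For each of them there are $\Oh(|\Sfam|n^4)$ choices of $\mathbf S_1$ and $\mathbf S_m$. These determine the middle terms up to order, since the sets $B_i\setminus S$ with $1<i<m$ must be the components of $G[B\setminus(B_1\cup B_m)]$. The order does not affect~\eqref{eq:rec}. So the whole table is computed in time $|\Sfam|^3n^{\Oh(1)}$.

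\begin{lemma}\label{lem:sound}
For every state $(X,B,Y)$, the graph $G[B]$ has a model with $T(X,B,Y)$ edges whose first $|X|$ events are the starts of $X$ and whose last $|Y|$ events are the ends of $Y$.
\end{lemma}
\begin{proof}
We use induction on $|B|$. If the value is $\binom{|B|}{2}$, list all starts, beginning with those of $X$, and then all ends, finishing with those of $Y$.

Otherwise take a split that attains the value, and the models of its terms given by induction. Delete the ends of $S$ from all these models but the last, delete the starts of $S$ from all but the first, and concatenate. Every event of $B$ now occurs once. Two vertices of $B_i$ meet exactly when they did in the $i$-th model, and vertices from different sets $B_i\setminus S$ do not meet. By the first condition on a split, we have a model of $G[B]$, and it begins and finishes as required. The set $S$ is a clique in each of the $m$ models, and no other edge occurs in two of them. So the number of edges is~\eqref{eq:rec}.
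\end{proof}

\begin{lemma}\label{lem:complete}
Suppose that $\Sfam$ contains the section at every valley of the fixed lightest model. Then for every arch $(p,q)$ the triple $(\Omega(p),B(p,q),\Omega(q))$ is a state, and its value is at most $|E(H[B(p,q)])|$.
\end{lemma}
\begin{proof}
The triple is a state by Lemma~\ref{lem:arch}. We bound its value by induction on $q-p$. Write $B=B(p,q)$. If no valley lies strictly between $p$ and $q$, then these gaps bound a single hill. In this case $B$ is a clique of $H$, and the bound holds.

Otherwise, let $S$ be the section of least weight among the valleys strictly between $p$ and $q$. Let $t_1<\dots<t_{m-1}$ be all those valleys strictly between $p$ and $q$ whose section is $S$, and put $t_0=p$ and $t_m=q$. Since different sets have different weights, the sections at the other valleys in between are heavier than $S$, which in turn is heavier than $\Omega(p)$ and $\Omega(q)$. So each $(t_{i-1},t_i)$ is an arch. Let $\mathbf S_i$ be its state and $B_i=B(t_{i-1},t_i)$.

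We check that $\mathbf S_1,\ldots,\mathbf S_m$ is a split. Clearly $B=B_1\cup\dots\cup B_m$. The interval of a vertex outside $S$ contains none of $t_1,\ldots,t_{m-1}$. Hence the sets $B_i\setminus S$ are pairwise disjoint, and no edge of $H$ joins two of them. They are nonempty, because for $1\le i<m$ the vertex that ends just before $t_i$ is in $B_i\setminus S$ and the vertex that starts just after $t_i$ is in $B_{i+1}\setminus S$. For $1<i<m$, the set $B_i\setminus S$ is a single component of $G-S$ by the last statement of Lemma~\ref{lem:arch}.

Finally, $S$ is a clique of $H$. By~\eqref{eq:rec} and induction, the value of our state is at most
\[
\sum_{i=1}^m|E(H[B_i])|-(m-1)\binom{|S|}{2}=|E(H[B])|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
As $G$ is connected, $(\emptyset,V,\emptyset)$ is a state. We compute $T$ together with the models constructed in Lemma~\ref{lem:sound}, and return the model of this state. By connectivity, the first and last gaps are the only ones with empty section, so they form an arch. If $\Sfam$ satisfies the assumption of the theorem, then Lemma~\ref{lem:complete} gives $T(\emptyset,V,\emptyset)\le|E(H)|$, and the returned model is minimum.
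\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Interval graphs are closed under deleting a vertex and under adding a universal vertex. So we may add a universal vertex to $G$ without changing the answer, and assume that $G$ is connected. Compute $\Sfam$ by Theorem~\ref{thm:listing} with parameter $\max(k,2)$, and apply Theorem~\ref{thm:dp}. Accept if the resulting model has at most $k$ fill edges. An accepted instance is a YES-instance. Conversely, for a YES-instance the model is minimum, so the instance is accepted. The running time is $k^{\Oh(\sqrt k)}n^{\Oh(1)}$.
\end{proof}

\section{Conclusions}\label{sec:conc}

The parameter enters the running time only through the listing of sections, and the dynamic programming needs only the sections at the valleys of one lightest model. Bliznets et al.~\cite{BFPP} asked whether the factor $\log k$ can be removed from the exponent for this and related completion problems. For \icname it would now suffice to list a family containing those sections in time $2^{\Oh(\sqrt k)}n^{\Oh(1)}$. It would also be interesting to know whether cutting at a smallest separator simplifies algorithms for other completion problems with a linear structure.

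\end{document}
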